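\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Bez}{{\rm Bez}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\End}{{\rm End}}
\newcommand{\Shaf}{{\rm ShafDim}}

\begin{document}

\title[Everywhere good reduction]{Everywhere good reduction, Hankel determinants\\ and the moduli of rational maps}
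\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $d\geq 2$, the rational maps of degree $d$ over $\Q$ with good reduction at all primes are Zariski dense in the moduli space of dynamical systems on $\PP^1$. This answers a question coming from the work of Petsche--Stout and Silverman. More precisely, we prove that over any number field the hypersurface on which the resultant takes a fixed non-zero value satisfies strong approximation, subject to a single reciprocity law. We also prove density for self-maps of $\PP^N$ in all cases where the degree of the resultant is at most its number of variables.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\noindent \S 1. Introduction\\
\S 2. Resultants and B\'ezoutians\\
\S 3. Hankel determinants\\
\S 4. Maps of the projective line\\
\S 5. Cuspidal curves\\
\S 6. Maps of projective spaces

\bigskip

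\section{Introduction}

A morphism $\phi:\PP^N\to\PP^N$ of degree $d\geq 2$ over a number field $K$ determines a point of the moduli space $\M^N_d$ of such morphisms up to conjugation. It also determines a finite set of primes of bad reduction. This paper is about the extent to which the second invariant constrains the first. We find that on the projective line, and in three cases of higher dimension, it imposes no algebraic constraint at all. For example, the multipliers of the periodic points of the rational functions of degree $d$ over $\Q$ with everywhere good reduction satisfy only those polynomial identities which hold for all rational functions of degree $d$.

The background is the finiteness theorem of Shafarevich and Faltings: there are only finitely many abelian varieties of given dimension over $K$ with good reduction outside a finite set $S$ of primes. One says that $\phi$ has \emph{good reduction} at a prime $v$ if some $\PGL_{N+1}(K)$-conjugate of $\phi$ is given by $v$-integral forms whose resultant is a unit at $v$. For this notion finiteness fails, since all monic polynomials with integer coefficients have everywhere good reduction. Szpiro and Tucker [ST] recovered a finiteness theorem by imposing conditions on the critical points and their images, and Silverman [Si2] did so by adding level structure.

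Polynomials fill only a subvariety of dimension $d-1$ in $\M^1_d$, which has dimension $2d-2$. One could therefore still hope that the maps with good reduction outside $S$ lie in a proper subvariety. Petsche and Stout [PS] showed that this is false for $d=2$. Following Silverman, define the \emph{Shafarevich dimension} $\Shaf^N_d$ to be the largest dimension, as $K$ and $S$ vary, of the Zariski closure in $\M^N_d$ of the set of maps over $K$ with good reduction outside $S$. These works lead to the following problem (see [PS], [Si2] and the discussion of good reduction in the survey [B]):
\smallskip

\emph{Is $\Shaf^1_d=2d-2$ for every $d$? More generally, when is $\Shaf^N_d=\dim\M^N_d$?}
\smallskip

\noindent To our knowledge, the answer was previously known only for maps of $\PP^1$ of small degree.

\begin{thm}\label{main1}
For every $d\geq 2$, the rational maps of degree $d$ over $\Q$ with good reduction at all primes are Zariski dense in $\M^1_d$. Hence the maps over $K$ with good reduction outside $S$ are dense for every $K$ and $S$, and $\Shaf^1_d=2d-2$.
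\end{thm}

This is a consequence of a more precise result, for which we need some notation. Let $X_c$ be the affine scheme of pairs $f=(F,G)$ of polynomials of degree at most $d$ with $\Res(F,G)=c$, where the resultant is that of two binary forms of degree $d$. The coefficients of
\begin{equation*}
\frac{F(x)G(y)-F(y)G(x)}{x-y}
\end{equation*}
form a symmetric $d\times d$ matrix $\Bez(f)$, the B\'ezoutian. If $f$ is defined over a completion $K_v$ and $c\neq0$, we write $h_v(f)=\pm1$ for the Hasse invariant of this matrix. If $v$ is real, we call the number $s$ of its negative eigenvalues the \emph{index} of $f$ at $v$. By a classical theorem of Hermite and Hurwitz, $d-2s$ is the topological degree of $F/G$ on the circle $\PP^1(\R)$.

\begin{thm}\label{main2}
Let $K$ be a number field, $d\geq 2$, $c\in K^*$ and $\delta=(-1)^{d(d-1)/2}c$. Let $T$ be a finite set of finite places which contains the places above $2$ and those where $c$ is not a unit, and let $\OO_T$ be the ring of $T$-integers. Suppose we are given a point $f_v\in X_c(K_v)$ for each $v\in T$ and, for each real place $v$, an integer $s_v$ with $0\leq s_v\leq d$ and $(-1)^{s_v}={\rm sign}_v(\delta)$. The following are equivalent:
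\smallskip

a) There are points of $X_c(\OO_T)$ which are arbitrarily close to $f_v$ for all $v\in T$ and have index $s_v$ at all real places $v$.
\smallskip

b) $\displaystyle \prod_{v\in T}h_v(f_v)\cdot\prod_{v\ {\rm real}}(-1)^{s_v(s_v-1)/2}=1$.
\end{thm}

Over $\Z$, condition (b) can always be met by a choice of the index.

\begin{cor}\label{strong}
For $d\geq 2$ and $c=\pm1$, the set $X_c(\Z)$ is dense in $\prod_pX_c(\Z_p)$. In particular, $X_c(\Z)\to X_c(\Z/m)$ is surjective for every $m$ prime to $d$.
\end{cor}

In higher dimension, the resultant of $N+1$ forms of degree $d$ has degree $(N+1)d^N$ in $(N+1)\binom{N+d}{N}$ variables. A naive count predicts an abundance of integral solutions of $\Res=\pm1$ only if the first number does not exceed the second. We prove density throughout this range.

\begin{thm}\label{main3}
Suppose that $d\geq2$ and $d^N\leq\binom{N+d}{N}$; equivalently, $N=1$ or $(N,d)$ is one of $(2,2)$, $(2,3)$, $(3,2)$. Then the morphisms $\PP^N\to\PP^N$ of degree $d$ over $\Q$ with good reduction at all primes are Zariski dense in $\M^N_d$. In particular,
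\begin{equation*}
\Shaf^2_2=9,\qquad \Shaf^2_3=21,\qquad \Shaf^3_2=24 .
\end{equation*}
\end{thm}

We prove nothing about the remaining pairs $(N,d)$. The same count suggests a positive answer to the following.

\begin{question}
Is $\Shaf^N_d<\dim \M^N_d$ whenever $d^N>\binom{N+d}{N}$?
\end{question}

The proofs treat the resultant as a determinant. Expanding a rational function at infinity turns its resultant into a Hankel determinant. This dictionary goes back to Hermite, Hurwitz and Kronecker; Cazanave [Ca] uses it in the form of an isomorphism of schemes. We then choose the entries of the Hankel matrix one at a time, so that each proper leading minor is prime. At the last step a certain number has to be a square modulo the last prime, and Hilbert reciprocity shows that this is condition (b). This use of Dirichlet's theorem is modelled on the classical proof of the Hasse--Minkowski theorem. The form of Theorem \ref{main2} is that of the results of Colliot-Th\'el\`ene and Xu [CX] on integral points of homogeneous spaces. For Theorem \ref{main3}, we reduce to the projective line by restricting to a rational curve cut out by $N-1$ members of the linear system that defines the map.

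The dictionary is recalled in \S\ref{resultants}, and the arithmetic construction is carried out in \S\ref{hankel}. In \S\ref{line} we deduce Theorems \ref{main1} and \ref{main2} and Corollary \ref{strong}. The rational curves are introduced in \S\ref{cusps}, and the proof of Theorem \ref{main3} is given in \S\ref{spaces}.

\bigskip

\section{Resultants and B\'ezoutians}\label{resultants}

\subsection{}\label{moduli}
Let $\End^N_d$ be the variety over $\Q$ of $(N+1)$-tuples of forms of degree $d$ on $\PP^N$ without a common zero, taken up to a scalar. The space $\M^N_d$ is its geometric quotient by the conjugation action of $\PGL_{N+1}$, and the stabilizers are finite ([Si1], [Le]). Hence
\begin{equation}\label{dim}
\dim\M^N_d=(N+1)\binom{N+d}{N}-(N+1)^2 .
\end{equation}
Since $\End^N_d\to\M^N_d$ is surjective, it is enough to prove our density statements in $\End^N_d$. We will say that $N+1$ forms of degree $d$ with integer coefficients make up a \emph{good tuple} if they have no common zero in $\PP^N$ over any field. This is equivalent to their resultant being $\pm1$, and a good tuple defines a map with everywhere good reduction.

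\subsection{}\label{pairs}
Now take $N=1$, and let $\Lambda$ be a commutative ring. The group $\SL_2(\Lambda)$ acts on pairs $f=(F,G)$ by forming linear combinations of $F$ and $G$. This action preserves both $\Res(f)$ and $\Bez(f)$. We call a pair $(R,r)$ \emph{normalized} of degree $d$ if $R$ is monic of degree $d$ and $\deg r<d$. In this case $\Res(R,r)$ is the determinant of multiplication by $r$ on $\Lambda[x]/(R)$, and there is an expansion
\begin{equation}\label{expand}
\frac{r(x)}{R(x)}=\sum_{i\geq0}a_ix^{-i-1},\qquad a_i\in \Lambda .
\end{equation}
For a sequence $a=(a_0,a_1,\ldots)$ we set
\begin{equation*}
H_k(a)=(a_{i+j})_{0\leq i,j<k},\qquad D_k(a)=\det H_k(a),\qquad D_0=1 .
\end{equation*}
The following lemma is classical.

\begin{lemma}\label{dict}
a) For a normalized pair, $D_d(a)=(-1)^{d(d-1)/2}\Res(R,r)$.

b) The matrices $\Bez(R,r)$ and $H_d(a)$ are congruent under $\GL_d(\Lambda)$.

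c) The map $(R,r)\mapsto(a_0,\ldots,a_{2d-1})$ is a bijection from the normalized pairs with invertible resultant to the sequences with $D_d$ invertible. Its inverse is given by universal polynomials in the $a_i$ and $D_d^{-1}$.
\end{lemma}

\begin{proof}
a) For $u\in\Lambda[x]/(R)$, let $\ell(u)$ be the coefficient of $x^{-1}$ in $u/R$. Then $a_{i+j}=\ell(x^i\cdot rx^j)$. Thus $H_d(a)$ is the product of the matrix $(\ell(x^{i+j}))$ and the matrix of multiplication by $r$. The first factor has entries $0$ for $i+j<d-1$ and $1$ for $i+j=d-1$, so its determinant is $(-1)^{d(d-1)/2}$.

b) By (\ref{expand}),
\begin{equation*}
\frac{R(x)r(y)-R(y)r(x)}{x-y}=R(x)R(y)\sum_{j,k\geq0}a_{j+k}\,x^{-j-1}y^{-k-1}.
\end{equation*}
Let $R_j$ be the polynomial part of $R(x)x^{-j-1}$. Taking polynomial parts in both variables shows that the left side equals $\sum_{0\leq j,k<d}a_{j+k}R_j(x)R_k(y)$. Since $R_j$ is monic of degree $d-1-j$, the $R_j$ with $j<d$ form a basis of the polynomials of degree less than $d$.

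c) Write $R=x^d+\sum_{j<d}c_jx^j$. The first $2d$ coefficients of $r/R$ are $a_0,\ldots,a_{2d-1}$ if and only if $r$ is the polynomial part of $R\cdot\sum_{i<2d}a_ix^{-i-1}$ and
\begin{equation*}
a_{i+d}+\sum_{j<d}c_ja_{i+j}=0\qquad(0\leq i<d).
\end{equation*}
These are linear equations for the $c_j$ with matrix $H_d(a)$. Together with (a), this gives the result.
\end{proof}

\subsection{}\label{hasse}
For a non-degenerate form $\Phi\simeq\langle\alpha_1,\ldots,\alpha_n\rangle$ over $K_v$, the Hasse invariant is the product of Hilbert symbols $h_v(\Phi)=\prod_{i<j}(\alpha_i,\alpha_j)_v$. We will use the following standard properties ([Se] Ch.~III--IV; for number fields, [O] \S\S 63, 71).
\smallskip

i) $h_v(\Phi\perp\Psi)=h_v(\Phi)\,h_v(\Psi)\,(\det\Phi,\det\Psi)_v$.

ii) If $v$ is finite and odd and $\Phi$ has a Gram matrix in $\GL_n(\OO_v)$, then $h_v(\Phi)=1$.

iii) If $v$ is real and $\Phi$ has $s$ negative eigenvalues, then $h_v(\Phi)=(-1)^{s(s-1)/2}$. If $v$ is complex, then $h_v(\Phi)=1$.

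iv) If $\Phi$ is defined over $K$, then $\prod_vh_v(\Phi)=1$.

\bigskip

\section{Hankel determinants}\label{hankel}

\subsection{}\label{coords}
Let $k\geq1$. The entry $a_{2k}$ occurs in $H_{k+1}$ only in the lower right corner. Hence
\begin{equation}\label{linear}
D_{k+1}=D_k\,a_{2k}+E_k,\qquad E_k\in\Z[a_0,\ldots,a_{2k-1}].
\end{equation}
Number the rows and columns of $H_{k+1}$ from $0$ to $k$, and let $L_k$ be the minor obtained by deleting row $k$ and column $k-1$. For the same reason,
\begin{equation}\label{Lk}
L_k=D_{k-1}\,a_{2k-1}+L_k',\qquad L'_k\in\Z[a_0,\ldots,a_{2k-2}].
\end{equation}
The Desnanot--Jacobi identity for the last two rows and columns of the symmetric matrix $H_{k+1}$ reads $D_{k+1}D_{k-1}=D_kD'_k-L_k^2$. Here $D'_k$ is the minor obtained by deleting row and column $k-1$. Combined with (\ref{linear}), it gives the congruence of polynomials
\begin{equation}\label{jacobi}
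D_{k-1}E_k\equiv-L_k^2\pmod{D_k}.
\end{equation}

Since $D_1=a_0$, it also follows from (\ref{linear}) that
\begin{equation}\label{chart}
D_1,\ a_1,\ D_2,\ a_3,\ \ldots,\ D_d,\ a_{2d-1}
\end{equation}
are coordinates on the open set $D_1\cdots D_d\neq0$ of the space of sequences $(a_0,\ldots,a_{2d-1})$. On this set,
\begin{equation}\label{diag}
H_k\simeq\langle D_1,\ D_2/D_1,\ \ldots,\ D_k/D_{k-1}\rangle\qquad (k\leq d).
\end{equation}

\subsection{}\label{dirichlet}
We need two facts about a number field $K$ and a finite set $T$ of finite places.

The first is the Chinese remainder theorem. An element of $\OO_T$ can be chosen close to given elements of $K_v$ for $v\in T$, and in a given residue class modulo a given prime of $\OO_T$.

The second is Dirichlet's theorem. Suppose we are given $\alpha_v\in K_v^*$ for $v\in T$, a sign at each real place, and a non-zero residue class modulo a prime $\q$ of $\OO_T$. Then infinitely many prime ideals of $\OO_T$ have a generator which lies in prescribed neighbourhoods of the $\alpha_v$, has the given signs, and belongs to the given class. This follows from weak approximation and the existence of infinitely many primes in each ray class ([La] Ch.~VIII).

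\begin{prop}\label{key}
Let $K$, $d$, $\delta$, $T$ and $(s_v)$ be as in Theorem \ref{main2}. For $v\in T$, let $a^{(v)}\in K_v^{2d}$ satisfy $D_d(a^{(v)})=\delta$. Assume that
\begin{equation}\label{recip}
\prod_{v\in T}h_v\bigl(H_d(a^{(v)})\bigr)\cdot\prod_{v\ {\rm real}}(-1)^{s_v(s_v-1)/2}=1 .
\end{equation}
Then there is $a\in\OO_T^{2d}$, arbitrarily close to all the $a^{(v)}$, such that $D_d(a)=\delta$ and $H_d(a)$ has $s_v$ negative eigenvalues at each real place $v$.
\end{prop}

\begin{proof}
We may assume that $D_k(a^{(v)})\neq0$ for all $k\leq d$ and $v\in T$. Indeed, a small perturbation achieves this. The equation $D_d=\delta$ is then restored by multiplying the sequence by a scalar close to $1$, because $D_d$ is homogeneous of degree $d$.

We will construct $a$ by choosing the coordinates (\ref{chart}) from left to right. Each one will be chosen close to the corresponding coordinate of $a^{(v)}$ for all $v\in T$; this requirement is understood in all that follows. It makes $a$ close to $a^{(v)}$. It also ensures that $D_k(a)/D_k(a^{(v)})$ is a square in $K_v$.

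We first choose $a_0,\ldots,a_{2d-4}\in\OO_T$ so that $D_1,\ldots,D_{d-1}$ generate distinct prime ideals $\q_1,\ldots,\q_{d-1}$ of $\OO_T$ and
\begin{equation}\label{signs}
{\rm sign}_v(D_k)=(-1)^{\min(k,s_v)}\qquad\text{for $v$ real}.
\end{equation}
For $a_0=D_1$ this is possible by Dirichlet's theorem. Suppose that $a_0,\ldots,a_{2k-2}$ have been chosen, with $1\leq k\leq d-2$. Since $D_{k-1}$ is a unit modulo $\q_k$, (\ref{Lk}) allows us to choose $a_{2k-1}\in\OO_T$ with $L_k\not\equiv0\pmod{\q_k}$. By (\ref{jacobi}), $E_k$ is then non-zero modulo $\q_k$. Dirichlet's theorem provides a generator $\pi$ of a new prime ideal $\q_{k+1}$, with the signs required for $D_{k+1}$, such that $\pi\equiv E_k\pmod{\q_k}$. Then $a_{2k}=(\pi-E_k)/D_k$ lies in $\OO_T$, and $D_{k+1}=\pi$ by (\ref{linear}). This completes the induction.

Now set $\q=\q_{d-1}$, $\pi=D_{d-1}$ and $u=D_{d-2}$. Both $u$ and $\delta$ are units at $\q$. We claim that $-\delta u$ is a square modulo $\q$. Consider the form over $K$
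\begin{equation}\label{Phi}
\Phi=H_{d-1}\perp\langle\delta/\pi\rangle\ \simeq\ H_{d-2}\perp\langle\pi/u,\ \delta/\pi\rangle .
\end{equation}
For $v\in T$, it is isometric to $H_d(a^{(v)})$ by (\ref{diag}). At a real place it has $s_v$ negative eigenvalues, by (\ref{diag}), (\ref{signs}) and ${\rm sign}_v(\delta)=(-1)^{s_v}$. At a finite place outside $T\cup\{\q\}$, the first expression in (\ref{Phi}) is unimodular, so the Hasse invariant is $1$. Therefore (\ref{recip}) and \ref{hasse} (iv) give $h_\q(\Phi)=1$.

We can also compute $h_\q(\Phi)$ from the second expression in (\ref{Phi}). The form $H_{d-2}$ is unimodular at $\q$, and the binary summand has unit determinant $\delta/u$. Using \ref{hasse} (i), (ii) and the relation $(\alpha,\beta)=(\alpha,-\alpha\beta)$, we find
\begin{equation*}
h_\q(\Phi)=(\pi/u,\ \delta/\pi)_\q=(\pi/u,\ -\delta/u)_\q .
\end{equation*}
Since $\q$ is odd and $\pi/u$ is a uniformizer, this symbol is $1$ exactly when $-\delta u$ is a square modulo $\q$. The claim follows.

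By (\ref{Lk}) we can now choose $a_{2d-3}\in\OO_T$ with $L_{d-1}^2\equiv-\delta u\pmod\q$. Then (\ref{jacobi}) gives $E_{d-1}\equiv\delta\pmod\q$. Hence
\begin{equation*}
a_{2d-2}=(\delta-E_{d-1})/\pi
\end{equation*}
lies in $\OO_T$, and $D_d(a)=\delta$. By (\ref{diag}) we have $H_d(a)\simeq\Phi$, which gives the assertion at the real places. The last entry $a_{2d-1}\in \OO_T$ is subject only to the approximation requirement.
\end{proof}

\begin{cor}\label{keyZ}
Let $d\geq2$ and $c=\pm1$. Let $Y_{d,c}$ be the scheme of normalized pairs of degree $d$ with resultant $c$. Then $Y_{d,c}(\Z)$ is dense in $\prod_pY_{d,c}(\Z_p)$.
\end{cor}

\begin{proof}
By Lemma \ref{dict}, we have to approximate sequences $a^{(p)}\in\Z_p^{2d}$ with $D_d=\delta=\pm1$, for $p$ in a finite set $T$ which contains $2$. An element of $\OO_T$ which is close to $\Z_p$ for all $p\in T$ is an integer. It is therefore enough to find an index $s$ with $0\leq s\leq d$ and $(-1)^s=\delta$ for which (\ref{recip}) holds.

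The sign $(-1)^{s(s-1)/2}$ takes both values on $\{0,2\}$ and also on $\{1,3\}$. This settles every case except $d=2$, $\delta=-1$. In that case each $H_2(a^{(p)})$ is of the form $\langle\alpha,-\alpha\rangle$ and has Hasse invariant $1$, so $s=1$ works.
\end{proof}

\bigskip

\section{Maps of the projective line}\label{line}

\subsection{}
We begin with Theorem \ref{main2}. Suppose that $f\in X_c(\OO_T)$. The pair of leading coefficients of $f$ is non-zero, so $f$ is $\SL_2(K)$-equivalent to a normalized pair. By Lemma \ref{dict}, $\det\Bez(f)=\delta$. Hence $\Bez(f)\in\GL_d(\OO_T)$, and $h_v(f)=1$ at all finite places $v\notin T$. For $v\in T$, the function $h_v$ is locally constant on $X_c(K_v)$. Thus (a) implies (b), by \ref{hasse} (iii) and (iv).

Conversely, assume (b). For $v\in T$, write $f_v=\gamma_v\cdot(R_v,r_v)$ with $\gamma_v\in\SL_2(K_v)$ and $(R_v,r_v)$ normalized. By Lemma \ref{dict}, the associated sequences $a^{(v)}$ satisfy the hypotheses of Proposition \ref{key}. That proposition and Lemma \ref{dict} (c) give a normalized pair $(R,r)\in X_c(\OO_T)$ which is close to all the $(R_v,r_v)$ and has the prescribed indices.

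The group $\SL_2(K_v)$ is generated by elementary matrices, and $\OO_T$ is dense in $\prod_{v\in T}K_v$. Hence there is $\gamma\in\SL_2(\OO_T)$ close to all the $\gamma_v$. The point $\gamma\cdot(R,r)$ has the properties required in (a). This proves Theorem \ref{main2}.\qed

\subsection{}
For Corollary \ref{strong}, let $f_p\in X_c(\Z_p)$. The leading coefficients of $f_p$ are not both divisible by $p$, so $f_p\in\SL_2(\Z_p)\cdot Y_{d,c}(\Z_p)$. The first assertion now follows from Corollary \ref{keyZ} and the density of $\SL_2(\Z)$ in $\prod_p\SL_2(\Z_p)$.

For the second, it is enough to lift a point of $X_c(\Z/p^k)$ to $X_c(\Z_p)$ when $p\nmid d$. An arbitrary lift $(F,G)$ of the coefficients has resultant $cw$ with $w\in1+p^k\Z_p$. Since $p\nmid d$, there is $\lambda\in 1+p^k\Z_p$ with $\lambda^dw=1$, and $(\lambda F,G)$ is the desired lift.\qed

\subsection{}\label{proof1}
Finally we prove Theorem \ref{main1}. Consider a homogeneous polynomial over $\Q$ in the $2d+2$ coefficients which vanishes on $X_1(\Z)$. By Corollary \ref{strong} it vanishes on $X_1(\Z_3)$, and hence on
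\begin{equation*}
\Z_3^*\cdot X_1(\Z_3)=\{f\in\Z_3^{2d+2}\ |\ \Res(f)\in(\Z_3^*)^{2d}\},
\end{equation*}
where $(\Z_3^*)^{2d}$ denotes the group of $2d$-th powers. This set is open and contains $(x^d,1)$, so the polynomial is zero. Thus the good tuples are Zariski dense in $\End^1_d$, and the theorem follows from \ref{moduli}.\qed

\begin{Remark}
a) Let $K=\Q$, $c=\pm1$ and $f\in X_c(\Z)$. By condition (b), $c$ and $h_2(f)$ determine the index of $f$ modulo $4$. Hence the degree of $f$ on $\PP^1(\R)$ is determined modulo $8$ by $2$-adic information.

b) Condition (b) cannot be dropped. Take $d\geq3$, $c=1$ and $K=\Q(\sqrt{-7})$, which has two completions equal to $\Q_2$ and no real place. Using the coordinates (\ref{chart}) and (\ref{diag}), we see that $h_2$ takes both values on $X_1(\Z_2)$. So $X_1(\OO_K)$ is not dense in $\prod_{v|2}X_1(\OO_v)$.
\end{Remark}

\bigskip

\section{Cuspidal curves}\label{cusps}

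\subsection{}\label{table}
In this section $(N,d)$ is one of $(2,2)$, $(2,3)$, $(3,2)$, and $n=d^N$. Let $W$ be the $\Z$-module of forms of degree $d$ in $x_0,\ldots,x_N$. In each case we fix a morphism $\nu:\PP^1_\Z\to\PP^N_\Z$, written in terms of the affine coordinate $x$, and a submodule $I\subset W$ of rank $N-1$:
\begin{equation*}
\begin{array}{c|c|c|c}
(N,d)&\nu&\text{basis of }I&n\\ \hline
(2,2)&(1:x:x^2)&x_0x_2-x_1^2&4\\
(2,3)&(1:x:x^3)&x_0^2x_2-x_1^3&9\\
(3,2)&(1:x:x^2:x^4)&x_0x_2-x_1^2,\ \ x_0x_3-x_2^2&8
\end{array}
\end{equation*}
Over every algebraically closed field, the zero set of $I$ is the image of $\nu$. This is clear in the chart $x_0=1$. On $x_0=0$ the only zero is $(0:\cdots:0:1)=\nu(\infty)$. In the first case the curve is a smooth conic. In the other two it has exactly one singular point, a cusp at $\nu(\infty)$.

Let $U=\nu^*W$, a module of polynomials in $x$ of degree at most $n$. Inspecting the monomials, we see that in the first case $U$ consists of all such polynomials. In the other two it consists of those with no term in $x^{n-1}$. Comparing ranks shows that
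\begin{equation}\label{exact}
0\to I_\Q\to W_\Q\xrightarrow{\ \nu^*\ }U_\Q\to0
\end{equation}
is exact. For a two-dimensional subspace $\Pi\subset U_\Q$, let $V(\Pi)\subset W_\Q$ be its inverse image. The map $\Pi\mapsto V(\Pi)$ identifies $\Gr(2,U)$ with the subvariety of $\Gr(N+1,W)$ of subspaces which contain $I$.

\subsection{}
The following lemma explains our choice of curves.

\begin{lemma}\label{general}
A general subspace $V\subset W_\C$ of dimension $N+1$ contains $g\cdot I_\C$ for some $g\in\GL_{N+1}(\C)$.
\end{lemma}

\begin{proof}
For $(2,2)$ this says that a general net of conics contains a smooth conic. In the other two cases, let $O$ be the orbit of $I_\C$ in $\Gr(N-1,W_\C)$. We first show that $O$ has codimension $2$.

An element of $\PGL_{N+1}(\C)$ which fixes $I_\C$ preserves the curve and its cusp. Since the curve spans $\PP^N$, the element is determined by the induced automorphism $x\mapsto\lambda x+\mu$ of the normalization. This automorphism must preserve the linear system $\langle1,x,x^3\rangle$, resp.\ $\langle1,x,x^2,x^4\rangle$, which happens exactly when $\mu=0$. So the stabilizer has dimension $1$. Hence $O$ has dimension $7$ in $\PP^9$, resp.\ dimension $14$ in the $16$-dimensional variety $\Gr(2,10)$.

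The class of the closure $\overline O$ is therefore a non-zero combination, with non-negative coefficients, of the Schubert classes of codimension $2$. These are $\sigma_2$ if $N=2$, and $\sigma_2$, $\sigma_{1,1}$ if $N=3$. The subvariety $\Gr(N-1,V)$ is $\PP^2$, resp.\ $\Gr(2,4)$, and these classes restrict to a basis of its $H^4$. Thus $\overline O$ meets $\Gr(N-1,V)$ for every $V$.

The subvarieties $\Gr(N-1,V)$ are translates of one another under $\GL(W_\C)$, which acts transitively on $\Gr(N-1,W_\C)$. By Kleiman's theorem [Kl], a general translate meets each of $\overline O$ and $\overline O-O$ in a set which is empty or of the expected dimension. The first intersection is non-empty and has codimension $2$ in $\Gr(N-1,V)$. The second is empty or has codimension at least $3$. Hence $\Gr(N-1,V)$ meets $O$.
\end{proof}

\bigskip

\section{Maps of projective spaces}\label{spaces}

We now prove Theorem \ref{main3}.

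\subsection{}
First we check the list of cases. We have
\begin{equation*}
d^{-N}\binom{N+d}{N}=\prod_{j=1}^N\Bigl(\frac1j+\frac1d\Bigr),
\end{equation*}
which is non-increasing in both $N\geq1$ and $d\geq2$. It exceeds $1$ for $N=1$ and for the three pairs of \S\ref{cusps}. For $(N,d)=(2,4)$, $(3,3)$, $(4,2)$ it equals $15/16$, $20/27$, $15/16$. So the list is correct. Since $N=1$ is Theorem \ref{main1}, we may use the notation of \ref{table}.

\subsection{}
Let $Z\subset\Gr(N+1,W)$ be the Zariski closure of the set of spans of good tuples. It is defined over $\Q$. The set of good tuples is preserved by two actions of $\SL_{N+1}(\Z)$: linear substitution in the variables, and forming linear combinations of the $N+1$ forms. The group $\SL_{N+1}(\Z)$ is Zariski dense in $\SL_{N+1}$.

The second action shows that the closure of the good tuples in $\End^N_d$ contains, with each good tuple, all tuples with the same span. The morphism $\End^N_d\to\Gr(N+1,W)$ is open. It is therefore enough to prove that $Z=\Gr(N+1,W)$.

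The first action shows that $Z$ is stable under $\GL_{N+1}$. By Lemma \ref{general}, it remains to prove:

\begin{lemma}
We have $V(\Pi)\in Z$ for all $\Pi\in\Gr(2,U)$.
\end{lemma}

\begin{proof}
Suppose that $\Pi$ is spanned by $P,R\in U$ which, as binary forms of degree $n$, have no common zero over any field. Lift them to $W$ and adjoin the basis of $I$. By \ref{table} we obtain a good tuple, and by (\ref{exact}) its span is $V(\Pi)$. Hence $V(\Pi)\in Z$ for such $\Pi$. For $(N,d)=(2,2)$ these pencils are Zariski dense in $\Gr(2,U)$, by \ref{proof1} in degree $4$, and we are done.

In the other two cases, set $m=n-2$. For a normalized pair $(R,r)$ of degree $m$, write $R=x^m+bx^{m-1}+\cdots$ and set
\begin{equation*}
P=(x^2-bx)R+r,\qquad \Pi(R,r)=\langle P,R\rangle .
\end{equation*}
The polynomial $P$ is monic of degree $n$ and has no term in $x^{n-1}$, so $\Pi(R,r)\subset U$.

Every pencil in $U$ which projects isomorphically onto the coefficients of $x^n$ and $x^{n-2}$ is of this form. Indeed, it contains monic polynomials $R$ and $P$ of degrees $m$ and $n$. The quotient of $P$ by $R$ is $x^2-bx+e$ for some constant $e$, and we may replace $P$ by $P-eR$. So the pencils $\Pi(R,r)$ fill a dense open subset of $\Gr(2,U)$.

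Let $\Sigma$ be the closed subset, defined over $\Q$, of the affine $2m$-space of normalized pairs on which $V(\Pi(R,r))\in Z$. We have to show that $\Sigma$ is the whole space. If $(R,r)\in Y_{m,1}(\Z)$, then $P$ and $R$ have no common zero over any field: $P$ does not vanish at $\infty$, and a finite common zero would be a common zero of $R$ and $r$. Thus $Y_{m,1}(\Z)\subset\Sigma(\Q)$. By Corollary \ref{keyZ}, $Y_{m,1}(\Z_3)\subset\Sigma(\Q_3)$.

The substitution $x\mapsto\lambda x$ is induced by a diagonal element of $\GL_{N+1}$ which preserves $I$. Hence $\Sigma$ is stable under
\begin{equation*}
(R,r)\mapsto\bigl(\lambda^{-m}R(\lambda x),\ \lambda^{-n}r(\lambda x)\bigr).
\end{equation*}
This transformation multiplies $\Res(R,r)$ by $\lambda^{-mn}$. It follows that $\Sigma(\Q_3)$ contains every normalized pair over $\Z_3$ whose resultant is the $mn$-th power of a unit. These pairs form a non-empty open subset of $\Z_3^{2m}$, so $\Sigma$ is the whole space.
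\end{proof}

This proves the density statement of Theorem \ref{main3}. The values $9$, $21$ and $24$ are given by (\ref{dim}).\qed

\bigskip

\end{document}
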